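\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{remark}
\newtheorem{nul}{}[section]
\theoremstyle{definition}
\newtheorem{dfn}[nul]{Definition}
\newtheorem{ntn}[nul]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{lem}[nul]{Lemma}
\numberwithin{equation}{nul}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\MOR}{\mathbf{Mor}}
\DeclareMathOperator{\RMor}{\mathbf{R}Mor}
\DeclareMathOperator{\RMOR}{\mathbf{RMor}}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\pp}{\mathbin{\Box}}

\begin{document}

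\title[Existence of (Enriched) Left Bousfield Localizations]{A Short Existence Proof for (Enriched) Left Bousfield Localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Barwick's existence theorem for enriched left Bousfield localizations, starting from the small object argument and the elementary theory of model categories. The tractability hypotheses of that theorem are not needed for existence. The same argument gives Smith's existence theorem for ordinary left Bousfield localizations.
\end{abstract}

\maketitle

Let $\CC$ be a model category enriched over a symmetric monoidal model category $\VV$, and let $H$ be a small set of morphisms of $\Ho\CC$. An object $Z$ is local if the derived mapping object functor $\RMOR(-,Z)$ inverts $H$. The enriched left Bousfield localization is a second $\VV$-model structure on $\CC$, with the same cofibrations, in which only local objects are fibrant. C.~Barwick proved that it exists when $\CC$ is left proper and both $\CC$ and $\VV$ are tractable \cite[Theorem 3.18]{Bar07}, \cite[Theorem 4.46]{Bar10}.

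His proof has three layers. The first is J.~Smith's recognition theorem \cite[Theorem 1.7]{Beke}, together with the accessibility of the weak equivalences of a combinatorial model category. The second is Smith's existence theorem for ordinary localizations, which is deduced from these by means of homotopy function complexes and homotopy colimits. The third compares ordinary with enriched locality by homotopy orthogonality, and it uses generating trivial cofibrations with cofibrant domains to check the pushout-product axiom.

This note reaches the enriched theorem directly, without invoking any of these results. The fibrant local objects are the objects that are injective with respect to an evident set $\Sigma$ of cofibrations. The small object argument for $\Sigma$ gives a natural morphism $X\to LX$, and the new weak equivalences are the morphisms that $L$ turns into old ones. Three observations then suffice.

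First, if one factors $X\to Y\to LY$ by the small object argument for $\Sigma$, then $X\to Y$ is a new weak equivalence just when the second factor is a trivial fibration. This is a lifting property, so one elementary closure argument settles all questions of size. Second, a single pushout shows both that old weak equivalences are new ones and that every new trivial cofibration $u$ admits a morphism $v$ with $v,vu\in\cof\Sigma$. Third, this last fact carries the pushout-product axiom and the universal property from $\Sigma$ to all new trivial cofibrations, by two-out-of-three. The mapping objects in this step are underived, and no domain has to be cofibrant. Consequently $\CC$ need only be left proper and combinatorial, and $\VV$ need only have a small set of generating cofibrations.

Most of the individual devices are known; the contribution is the shorter route. The set $\Sigma$ is made from the pushout-products used by Barwick, which are an enriched form of P.~Hirschhorn's horns \cite[\S4.2]{Hir}. The passage from a solution set to generating trivial cofibrations is Smith's idea \cite[Lemmas 1.8 and 1.9]{Beke}, and the closure argument is of a kind standard for accessible categories \cite[Chapter 2]{AR}; what is needed of each is proved below. Testing trivial cofibrations against fibrations between the intended fibrant objects is a technique of D.-C.~Cisinski \cite{Cis} and A.~Joyal, abstracted by A.~Stanculescu \cite[Lemma 1.1]{Stan}. The description of such cofibrations by cancellation appears in work of S.~Henry \cite[\S2]{Henry}.

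The nearest relatives of the criterion \ref{thm:criterion} are C.~Simpson's direct localization \cite[Chapter 11]{Simp}, which has similar hypotheses and uses left properness in a similar way, and a theorem of Guetta, Moser, Sarazola, and Verdugo \cite[\S2]{GMSV}. The latter also defines weak equivalences by replacements, but it assumes accessibility and concludes by Smith's recognition theorem. For other extensions of Barwick's theorem, see \cite{GR} and \cite[Proposition 2.3.10]{GP}; the second of these already asks tractability only of $\VV$.

\subsection*{Plan} The first section contains all of the set theory. The second constructs a model structure from any set $\Sigma$ satisfying three conditions, and obtains Smith's existence theorem as an application. The third proves the enriched theorem; it does not use that application.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Combinatorial model categories}

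\subsection*{The small object argument} I begin with conventions, and with the one feature of Quillen's factorization that matters later.

\begin{nul} Fix a universe $\XX$. ``Small'' means $\XX$-small, all cardinals are small, and local presentability is understood relative to $\XX$. Model categories have all small limits and colimits.
\end{nul}

\begin{ntn} Let $\MM^1$ be the arrow category of a category $\MM$. A morphism $i\to f$ of $\MM^1$ is a commutative square, and $i\pitchfork f$ means that all such squares have diagonal fillers. A composite $i\to g\to f$ has a filler as soon as one of its two factors does.

For a set $I$ of morphisms, put
\[
\inj I:=\{p\mid i\pitchfork p\text{ for all }i\in I\},\qquad
\cof I:=\{u\mid u\pitchfork p\text{ for all }p\in\inj I\}.
\]
The class $\cof I$ is closed under composition, pushouts, and retracts.

A model category is \emph{combinatorial} if it is locally presentable and its trivial fibrations and fibrations are $\inj I$ and $\inj J$ for small sets $I$ and $J$. It is \emph{tractable} if, moreover, $I$ and $J$ can be taken to have cofibrant domains.
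\end{ntn}

\begin{nul}\label{nul:lp} I use the following basic facts about a locally presentable category $\MM$ \cite[Chapter 1]{AR}. The category $\MM^1$ is locally presentable. For every sufficiently large regular cardinal $\lambda$, there is a small set of arrows of which every object of $\MM^1$ is a $\lambda$-directed colimit. Any small set of objects of $\MM$ consists of $\lambda$-presentable objects once $\lambda$ is large, and an arrow between $\lambda$-presentable objects is $\lambda$-presentable in $\MM^1$.
\end{nul}

\begin{lem}[Small object argument]\label{lem:soa} Let $\Sigma$ be a small set of morphisms of a locally presentable category $\MM$. Every morphism factors functorially as a member of $\cof\Sigma$ followed by a member of $\inj\Sigma$, and for some regular $\lambda$ this factorization preserves $\lambda$-directed colimits.
\end{lem}

\begin{proof} Take $\lambda$ so that the members of $\Sigma$ have $\lambda$-presentable domains and codomains. One step of the usual construction attaches the cells $\coprod_{\sigma\in\Sigma}\Mor_{\MM^1}(\sigma,f)\cdot\sigma$ to the domain of $f$, and $\lambda$ steps give the factorization \cite[Theorem 2.1.14]{Hov}. The functors $\Mor_{\MM^1}(\sigma,-)$ preserve $\lambda$-directed colimits, and every other operation in the construction is a colimit.
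\end{proof}

\subsection*{Solution sets} The next lemma is the only cardinality argument in this note.

\begin{lem}\label{lem:solution} Let $\MM$ be locally presentable, let $I$ be a small set of morphisms, and let $R:\MM^1\to\MM^1$ be a functor that preserves $\lambda$-directed colimits for some regular $\lambda$. Put $W:=\{f\mid Rf\in\inj I\}$. There is a small set $W_0\subset W$ such that every square $i\to f$ with $i\in I$ and $f\in W$ factors through a member of $W_0$.
\end{lem}

\begin{proof} By \ref{nul:lp}, we may enlarge $\lambda$ so that the members of $I$ have $\lambda$-presentable domains and codomains, and so that every arrow is a $\lambda$-directed colimit of arrows from a small set $G$. Choose an infinite cardinal $\mu$ with $\mu^\lambda=\mu$ such that, for each $g\in G$, there are at most $\mu$ squares from members of $I$ to $Rg$. Any sufficiently large $2^\nu$ will do. Up to isomorphism, there is only a small set of colimits of diagrams that have vertices in $G$ and are indexed by posets of cardinality at most $\mu$. Let $W_0$ consist of those that lie in $W$.

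Given $i_0\to f$ with $i_0\in I$ and $f\in W$, write $f=\colim_{d\in D}f_d$, where $D$ is a $\lambda$-directed poset and $f_d\in G$. The square factors through some $f_{d_0}$. Make two families of choices.
\begin{enumerate}[(a)]
\item For each subset of $D$ of cardinality less than $\lambda$, choose an upper bound.
\item For each $d\in D$ and each square $i\to Rf_d$ with $i\in I$, choose $e\geq d$ such that $i\to Rf_d\to Rf_e$ has a filler.
\end{enumerate}
The choices in (b) are possible because the composite $i\to Rf=\colim_eRf_e$ has a filler. By presentability, this filler factors through some stage, and its two defining equations hold at a later one.

Close $\{d_0\}$ under (a) and (b), in $\lambda$ steps, taking unions at limit ordinals. Since $\mu^\lambda=\mu$, the resulting subset $E\subset D$ has cardinality at most $\mu$. Since $\lambda$ is regular, $E$ is closed under both choices, and in particular it is $\lambda$-directed. Put $w:=\colim_{d\in E}f_d$. Every square from a member of $I$ to $Rw=\colim_{d\in E}Rf_d$ factors through some $Rf_d$ with $d\in E$, so it has a filler by (b). Thus $w\in W_0$, up to isomorphism, and $i_0\to f$ factors through $w$.
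\end{proof}

\section{Left Bousfield localization}

\subsection*{Localizing sets} A left Bousfield localization is determined by its fibrant objects. Here I build one from a set of cofibrations that detects those objects.

\begin{nul} Throughout this section, $\MM$ is a left proper, combinatorial model category. Unless another model structure is named, the words cofibration, fibration, and weak equivalence refer to $\MM$.
\end{nul}

\begin{dfn}\label{dfn:loc} Let $\Sigma$ be a small set of cofibrations. An object $Z$ is \emph{$\Sigma$-fibrant} if $Z\to\star$ lies in $\inj\Sigma$. A \emph{test fibration} is a fibration between $\Sigma$-fibrant objects. The set $\Sigma$ is \emph{localizing} if it has three properties.
\begin{enumerate}[(\ref{dfn:loc}.1)]
\item Every member of $\inj\Sigma$ is a fibration; equivalently, every trivial cofibration lies in $\cof\Sigma$.
\item A fibrant object that receives a weak equivalence from a $\Sigma$-fibrant object is $\Sigma$-fibrant.
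\item Every test fibration lies in $\inj\Sigma$.
\end{enumerate}
\end{dfn}

\begin{ntn} Fix a localizing set $\Sigma$. Let $T_\Sigma$ be the class of cofibrations $u$ such that $u\pitchfork p$ for every test fibration $p$. It is closed under composition and pushouts, and $\cof\Sigma\subset T_\Sigma$ by (\ref{dfn:loc}.3).

A \emph{replacement} of a morphism $f$ is a morphism $f'$ in a commutative square
\[
\xymatrix@C=24pt@R=18pt{X\ar[r]^f\ar[d]_x&Y\ar[d]^y\\ X'\ar[r]_{f'}&Y'}
\]
in which $x,y\in T_\Sigma$ and $X',Y'$ are $\Sigma$-fibrant. Applying \ref{lem:soa} to $X\to\star$ gives a natural morphism $\eta_X:X\to LX$ in $\cof\Sigma$, with $LX$ $\Sigma$-fibrant. Thus $Lf$ is a replacement of $f$. Put
\[
W_\Sigma:=\{f\mid Lf\text{ is a weak equivalence}\}.
\]
Since $L$ is a functor, $W_\Sigma$ is closed under retracts and satisfies two-out-of-three.
\end{ntn}

\begin{lem}\label{lem:compare} Let $f'$ be any replacement of $f$. Then $f\in W_\Sigma$ if and only if $f'$ is a weak equivalence.
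\end{lem}

\begin{proof} Let $u:A\to B$ lie in $T_\Sigma$, and let $Z$ be $\Sigma$-fibrant. Every morphism $A\to Z$ extends along $u$, because $Z\to\star$ is a test fibration. Any two extensions agree in $\Ho\MM$. Indeed, factor the diagonal as a weak equivalence $Z\to PZ$ followed by a fibration $PZ\to Z\times Z$. By (\ref{dfn:loc}.2) the latter is a test fibration, and lifting $u$ against it gives a right homotopy between the extensions.

Now extend $x$ along $\eta_X$ to $a:LX\to X'$, and extend $\eta_X$ along $x$ to $a':X'\to LX$. By the uniqueness just proved, $a$ and $a'$ are inverse in $\Ho\MM$. In the same way, $y$ extends to a morphism $b:LY\to Y'$ that is invertible in $\Ho\MM$. Both $f'a$ and $b\circ Lf$ extend $yf$ along $\eta_X$, so they agree in $\Ho\MM$. Hence $f'$ is invertible in $\Ho\MM$ if and only if $Lf$ is. The morphisms that become invertible in $\Ho\MM$ are exactly the weak equivalences \cite[Theorem 1.2.10]{Hov}.
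\end{proof}

\begin{lem}\label{lem:key} Every weak equivalence lies in $W_\Sigma$. For a cofibration $f$, the following three statements are equivalent.
\begin{enumerate}[(\ref{lem:key}.1)]
\item $f\in W_\Sigma$.
\item There is a morphism $v$ such that $v$ and $vf$ lie in $\cof\Sigma$.
\item $f\in T_\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof} For any morphism $f:X\to Y$, form the pushout
\[
\xymatrix@C=24pt@R=18pt{X\ar[r]^f\ar[d]_{\eta_X}&Y\ar[d]^k\\ LX\ar[r]_g&P,}
\]
and note that $k\in\cof\Sigma$.

If $f$ is a weak equivalence, then so is $g$, by left properness. Choose a trivial cofibration $t:P\to P'$ with $P'$ fibrant. Then $tk\in\cof\Sigma$ by (\ref{dfn:loc}.1), and $P'$ is $\Sigma$-fibrant by (\ref{dfn:loc}.2). So the weak equivalence $tg$ is a replacement of $f$, and $f\in W_\Sigma$ by \ref{lem:compare}.

Now let $f$ be a cofibration. Assume (\ref{lem:key}.1), and put $v:=\eta_Pk\in\cof\Sigma$. The cofibration $\eta_Pg$ is a replacement of $f$, so it is trivial by \ref{lem:compare}. Hence $vf=(\eta_Pg)\eta_X\in\cof\Sigma$, which gives (\ref{lem:key}.2).

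Assume (\ref{lem:key}.2), and consider a square $f\to p$ with $p$ a test fibration. The codomain of $p$ is $\Sigma$-fibrant, so the morphism from $Y$ to it extends along $v$. The square therefore factors as $f\to vf\to p$, and the second factor has a filler by (\ref{dfn:loc}.3). This gives (\ref{lem:key}.3).

Finally, assume (\ref{lem:key}.3). The morphisms $\eta_Yf$ and $\eta_Y$ exhibit the identity of $LY$ as a replacement of $f$, so $f\in W_\Sigma$.
\end{proof}

\begin{thm}\label{thm:criterion} For any localizing set $\Sigma$, there is a model structure $\MM_\Sigma$ on $\MM$ with the same cofibrations and with weak equivalences $W_\Sigma$. It has these properties.
\begin{enumerate}[(\ref{thm:criterion}.1)]
\item Its trivial cofibrations form the class $T_\Sigma$, and its fibrant objects are the $\Sigma$-fibrant objects.
\item It is left proper and combinatorial, and it is tractable if $\MM$ is.
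\item A left Quillen functor $F:\MM\to\NN$ that sends $\Sigma$ to weak equivalences is left Quillen on $\MM_\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof} Let $I$ be a small set of generating cofibrations, with cofibrant domains if $\MM$ is tractable. For $f:X\to Y$, apply \ref{lem:soa} for $\Sigma$ to $\eta_Yf$, obtaining
\[
\xymatrix@1@C=24pt{X\ar[r]&X'\ar[r]^{Rf}&LY.}
\]
Since $Rf\in\inj\Sigma$, it is a fibration and $X'$ is $\Sigma$-fibrant. So $Rf$ is a replacement of $f$, and \ref{lem:compare} gives
\[
f\in W_\Sigma\iff Rf\in\inj I.
\]
The functor $R$ comes from two applications of the factorization \ref{lem:soa}, so it preserves $\lambda$-directed colimits for some $\lambda$. Let $W_0\subset W_\Sigma$ be the small set provided by \ref{lem:solution}.

For each $w:A\to B$ in $W_0$, choose a trivial fibration $\tilde A\to A$: a cofibrant replacement if $\MM$ is tractable, and the identity otherwise. Factor $\tilde A\to B$ as a cofibration $j_w:\tilde A\to\tilde B$ followed by a trivial fibration, and put $J:=\{j_w\mid w\in W_0\}$. By \ref{lem:key} and two-out-of-three, $J\subset T_\Sigma$. Every square $i\to w$ with $i\in I$ factors through $j_w$: first lift the domain of $i$ to $\tilde A$, and then lift $i$ against $\tilde B\to B$. Thus every square from a member of $I$ to a member of $W_\Sigma$ factors through a member of $J$. It follows that $W_\Sigma\cap\inj J\subset\inj I$. Trivial fibrations lie in $W_\Sigma$ and in $\inj J$, so
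\[
W_\Sigma\cap\inj J=\inj I.
\]

Since $T_\Sigma$ is defined by lifting properties, $\cof J\subset T_\Sigma$. Conversely, factor $u\in T_\Sigma$ as $pj$ with $j\in\cof J$ and $p\in\inj J$. Then $p\in W_\Sigma$ by \ref{lem:key} and two-out-of-three, so $p$ is a trivial fibration, and $u$ is a retract of $j$. Hence
\[
W_\Sigma\cap\cof I=T_\Sigma=\cof J.
\]
These two identities, with the factorizations for $I$ and $J$, give the lifting and factorization axioms for a model structure with fibrations $\inj J$. It is combinatorial, and by the choice of $I$ and $J$ it is tractable if $\MM$ is.

If $Z$ is $\Sigma$-fibrant, then $Z\to\star$ is a test fibration, so $Z$ is fibrant in $\MM_\Sigma$. The converse holds because $\Sigma\subset T_\Sigma$.

For left properness, factor a member of $W_\Sigma$ as a cofibration followed by a trivial fibration, and push out along a cofibration. The first factor lies in $T_\Sigma$, and so does its pushout. The pushout of the second is a weak equivalence, since $\MM$ is left proper.

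Lastly, a functor $F$ as in (\ref{thm:criterion}.3) sends $\Sigma$ to trivial cofibrations. Its right adjoint therefore sends fibrations into $\inj\Sigma$, so $F$ sends all of $\cof\Sigma$ to trivial cofibrations. By (\ref{lem:key}.2) and two-out-of-three, it does the same to $T_\Sigma$.
\end{proof}

\subsection*{Application: Smith's existence theorem} Ordinary localization is the case in which $\Sigma$ is a set of horns. Homotopy function complexes appear in this subsection only, because the statement refers to them.

\begin{nul}\label{nul:rep} A \emph{representative} of a morphism $h$ of $\Ho\MM$ is a morphism of $\MM$ whose image in $\Ho\MM$ is isomorphic to $h$ as an arrow. Every $h$ has a representative that is a cofibration between cofibrant objects.

Given a set $H$ of morphisms of $\Ho\MM$, call $Z$ \emph{$H$-local} if the homotopy function complex $\RMor(-,Z)$ inverts $H$. Call $f$ an \emph{$H$-local equivalence} if $\RMor(f,Z)$ is invertible for all $H$-local $Z$, or equivalently for all fibrant ones.
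\end{nul}

\begin{nul}\label{nul:res} I recall how $\RMor$ is computed in any model category \cite[Chapters 15--17]{Hir}. A cosimplicial resolution of $A$ is a Reedy cofibrant cosimplicial object $A^\bullet$ with an objectwise weak equivalence to the constant object $A$. For fibrant $Z$, the simplicial set $\Mor(A^\bullet,Z)$ represents $\RMor(A,Z)$, and $\pi_0\RMor(A,Z)\cong\Mor_{\Ho\MM}(A,Z)$.

Every morphism $s:A\to B$ is covered by a Reedy cofibration $s^\bullet:A^\bullet\to B^\bullet$ of resolutions. Its relative latching morphisms $\ell_ns^\bullet$ are cofibrations, and they are all trivial if $s^\bullet$ is an objectwise weak equivalence. For $p:Y\to Z$, write
\[
\Mor_\Box(s^\bullet,p):\Mor(B^\bullet,Y)\to\Mor(A^\bullet,Y)\times_{\Mor(A^\bullet,Z)}\Mor(B^\bullet,Z).
\]
This is a Kan fibration if $p$ is a fibration \cite[Theorem 16.5.2]{Hir}. By adjunction, $\ell_ns^\bullet\pitchfork p$ if and only if $(\partial\Delta^n\to\Delta^n)\pitchfork\Mor_\Box(s^\bullet,p)$.
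\end{nul}

\begin{thm}[Smith; see {\cite[Theorem 2.11]{Bar07}}] Let $H$ be a small set of morphisms of $\Ho\MM$. The cofibrations of $\MM$ and the $H$-local equivalences determine a left proper, combinatorial model structure $L_H\MM$, which is tractable if $\MM$ is. An object is fibrant in it just when it is $H$-local and fibrant in $\MM$. Any left Quillen functor on $\MM$ whose left derived functor inverts $H$ is left Quillen on $L_H\MM$.
\end{thm}

\begin{proof} Choose a representative $s$ of each member of $H$, and choose $s^\bullet$ as in \ref{nul:res}. Let $\Sigma$ consist of all the $\ell_ns^\bullet$, together with a small set of generating trivial cofibrations of $\MM$. An object $Z$ is $\Sigma$-fibrant just when it is fibrant and each $\Mor(s^\bullet,Z)$ is a trivial fibration, that is, when it is fibrant and $H$-local. Conditions (\ref{dfn:loc}.1) and (\ref{dfn:loc}.2) follow. If $p:Y\to Z$ is a test fibration, then the trivial fibration $\Mor(s^\bullet,Y)$ is the composite of $\Mor_\Box(s^\bullet,p)$ and a pullback of the trivial fibration $\Mor(s^\bullet,Z)$. So the Kan fibration $\Mor_\Box(s^\bullet,p)$ is trivial, which gives (\ref{dfn:loc}.3).

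Put $L_H\MM:=\MM_\Sigma$. A cosimplicial resolution in $\MM$ is also one in $\MM_\Sigma$, so for $\Sigma$-fibrant $Z$ the two structures have the same $\RMor(-,Z)$. Thus members of $W_\Sigma$ are $H$-local equivalences. The converse follows on applying $\pi_0$ and the Yoneda lemma in $\Ho\MM_\Sigma$.

If the left derived functor of $F$ inverts $H$, then $Fs^\bullet$ is a Reedy cofibration and an objectwise weak equivalence. So $F(\ell_ns^\bullet)\cong\ell_n(Fs^\bullet)$ is a trivial cofibration, and (\ref{thm:criterion}.3) applies.
\end{proof}

\section{Enriched left Bousfield localization}

\subsection*{Enriched model categories} Only the definitions and their adjoint forms are required; see \cite[\S4.2]{Hov}.

\begin{nul}\label{nul:enr} Let $\VV$ be a symmetric monoidal model category, and let $\CC$ be a $\VV$-category with mapping objects $\MOR(X,Y)$, tensors $K\otimes X$, and cotensors $\mor(K,Y)$. Write $c\pp u$ for the pushout-product of a morphism $c$ of $\VV$ with a morphism $u$ of $\CC$. A model structure on $\CC$ makes it a \emph{model $\VV$-category} if two axioms hold. The \emph{pushout-product axiom} asks that, for cofibrations $c$ and $u$, the morphism $c\pp u$ be a cofibration, trivial whenever $c$ or $u$ is. The \emph{unit axiom} asks that $Q\mathbf{1}\otimes X\to X$ be a weak equivalence, where $Q\mathbf{1}\to\mathbf{1}$ is a cofibrant replacement of the unit. One may impose this for all $X$, as in \cite{Bar07}, or only for cofibrant $X$; what follows is valid with either convention. The category $\VV$ is itself a model $\VV$-category.

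For $u:A\to B$ and $p:Y\to Z$ in $\CC$, write
\[
\MOR_\Box(u,p):\MOR(B,Y)\to\MOR(A,Y)\times_{\MOR(A,Z)}\MOR(B,Z),
\]
and define $\mor_\Box(c,p)$ similarly. Adjunction gives
\begin{gather}
(c\pp u)\pitchfork p\iff c\pitchfork\MOR_\Box(u,p)\iff u\pitchfork\mor_\Box(c,p),\label{eq:adj}\\
\MOR(c\pp u,Z)\cong\MOR_\Box(c,\MOR(u,Z)),\label{eq:iso}
\end{gather}
where the last $\MOR_\Box$ is formed in $\VV$. By \eqref{eq:adj}, if $u$ is a cofibration and $p$ is a fibration of a model $\VV$-category, then $\MOR_\Box(u,p)$ is a fibration, trivial whenever $u$ or $p$ is. The derived mapping object $\RMOR(A,Z)\in\Ho\VV$ is represented by $\MOR(A,Z)$ when $A$ is cofibrant and $Z$ is fibrant.

A \emph{left Quillen $\VV$-functor} is a left $\VV$-adjoint whose underlying functor is left Quillen. It preserves tensors and colimits, and hence pushout-products.
\end{nul}

\subsection*{The existence theorem} It remains to write down a localizing set and to check that the resulting model structure respects the enrichment.

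\begin{dfn} Let $\CC$ be a model $\VV$-category, and let $H$ be a set of morphisms of $\Ho\CC$. Call $Z$ \emph{$(H/\VV)$-local} if $\RMOR(-,Z)$ inverts $H$. Call $f$ an \emph{$(H/\VV)$-local equivalence} if $\RMOR(f,Z)$ is invertible for every fibrant $(H/\VV)$-local $Z$.
\end{dfn}

\begin{thm}\label{thm:main} Let $\VV$ be a symmetric monoidal model category whose trivial fibrations are $\inj I_\VV$ for a small set $I_\VV$. Let $\CC$ be a left proper, combinatorial model $\VV$-category, and let $H$ be a small set of morphisms of $\Ho\CC$. Then the $\VV$-category $\CC$ carries a model structure $L_{(H/\VV)}\CC$ with these properties.
\begin{enumerate}[(\ref{thm:main}.1)]
\item It has the same cofibrations as $\CC$. It is left proper and combinatorial, and it is tractable if $\CC$ is.
\item An object is fibrant in it just when it is $(H/\VV)$-local and fibrant in $\CC$.
\item It is a model $\VV$-category.
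\item A morphism is a weak equivalence in it just when it is an $(H/\VV)$-local equivalence.
\item The identity $\CC\to L_{(H/\VV)}\CC$ is a left Quillen $\VV$-functor that sends all representatives of members of $H$ to weak equivalences. If a left Quillen $\VV$-functor $F:\CC\to\DD$ sends the representatives between cofibrant objects to weak equivalences, then it factors uniquely through a left Quillen $\VV$-functor $L_{(H/\VV)}\CC\to\DD$.
\end{enumerate}
In particular, $L_{(H/\VV)}\CC$ is the $\VV$-enriched left Bousfield localization of $\CC$ at $H$.
\end{thm}

\begin{proof} Represent each member of $H$ by a cofibration between cofibrant objects (\ref{nul:rep}), and let $S$ be the set of these representatives. Let $J_\CC$ be a small set of generating trivial cofibrations of $\CC$, and consider the small set of cofibrations
\[
\Sigma:=J_\CC\cup\{i\pp s\mid i\in I_\VV,\ s\in S\}.
\]

\emph{The set $\Sigma$ is localizing.} By \eqref{eq:adj}, an object $Z$ is $\Sigma$-fibrant just when it is fibrant and $\MOR(s,Z)$ is a trivial fibration for every $s\in S$. For fibrant $Z$, the morphism $\MOR(s,Z)$ is a fibration that represents $\RMOR(s,Z)$. So the $\Sigma$-fibrant objects are the fibrant $(H/\VV)$-local objects, and (\ref{dfn:loc}.2) follows. Condition (\ref{dfn:loc}.1) holds because $J_\CC\subset\Sigma$.

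Let $U$ be the class of cofibrations $u$ of $\CC$ such that $\MOR(u,Z)$ is a trivial fibration for every $\Sigma$-fibrant $Z$. It contains $S$ and $J_\CC$. I claim:
\begin{quote}
$(\ast)$ If $u\in U$ and $c$ is a cofibration of $\VV$, then $c\pp u\in U$, and $(c\pp u)\pitchfork p$ for every test fibration $p$.
\end{quote}
The first assertion follows from \eqref{eq:iso} and the pushout-product axiom in $\VV$. For the second, let $p:Y\to Z$ be a test fibration. The trivial fibration $\MOR(u,Y)$ is the composite of $\MOR_\Box(u,p)$ and a pullback of the trivial fibration $\MOR(u,Z)$. So the fibration $\MOR_\Box(u,p)$ is trivial, and \eqref{eq:adj} applies.

Taking $u\in S$ and $c\in I_\VV$ in $(\ast)$ gives (\ref{dfn:loc}.3), and it also shows that $\Sigma\subset U$. Put $L_{(H/\VV)}\CC:=\CC_\Sigma$. Theorem \ref{thm:criterion} now gives (\ref{thm:main}.1) and (\ref{thm:main}.2).

\emph{The enrichment.} By \eqref{eq:adj}, a cofibration $u$ lies in $U$ just when $u\pitchfork\mor(c,Z)$ for all cofibrations $c$ of $\VV$ and all $\Sigma$-fibrant $Z$. Hence $\Sigma\subset U$ implies $\cof\Sigma\subset U$. Given $u\in T_\Sigma$, choose $v$ as in (\ref{lem:key}.2), so that $v,vu\in U$. For $\Sigma$-fibrant $Z$, the equation
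\[
\MOR(vu,Z)=\MOR(u,Z)\circ\MOR(v,Z)
\]
and two-out-of-three show that the fibration $\MOR(u,Z)$ is trivial. Thus $u\in U$, and by $(\ast)$ we have $c\pp u\in T_\Sigma$ for every cofibration $c$ of $\VV$. The other cases of the pushout-product axiom, and the unit axiom, are inherited from $\CC$, since $\CC_\Sigma$ has the same cofibrations and at least as many weak equivalences. This proves (\ref{thm:main}.3).

\emph{The weak equivalences.} Both $W_\Sigma$ and the class of $(H/\VV)$-local equivalences are invariant under cofibrant replacement in $\CC$, so consider a morphism $f$ between cofibrant objects. Let $Z$ be $\Sigma$-fibrant. We have just seen that $\MOR(-,Z)$ sends the trivial cofibrations of $\CC_\Sigma$ to weak equivalences. If $f\in W_\Sigma$, then $\MOR(f,Z)$ is therefore a weak equivalence, by Ken Brown's lemma \cite[Lemma 1.1.12]{Hov}.

Conversely, for cofibrant $A$ the functor $-\otimes A:\VV\to\CC_\Sigma$ is left Quillen. Its derived adjunction and the unit axiom give bijections
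\[
\Mor_{\Ho\VV}(Q\mathbf{1},\MOR(A,Z))\cong\Mor_{\Ho\CC_\Sigma}(Q\mathbf{1}\otimes A,Z)\cong\Mor_{\Ho\CC_\Sigma}(A,Z),
\]
natural in $A$. So if $f$ is an $(H/\VV)$-local equivalence, then $\Mor_{\Ho\CC_\Sigma}(f,Z)$ is bijective for every fibrant object $Z$ of $\CC_\Sigma$. By the Yoneda lemma, $f\in W_\Sigma$. This proves (\ref{thm:main}.4).

\emph{The universal property.} The identity $\CC\to\CC_\Sigma$ is a left Quillen $\VV$-functor, and representatives of members of $H$ are $(H/\VV)$-local equivalences by definition. If $F$ is as in (\ref{thm:main}.5), then $Fs$ is a trivial cofibration for each $s\in S$, and hence so is $F(i\pp s)\cong i\pp Fs$ for each $i\in I_\VV$. Thus $F$ sends $\Sigma$ to weak equivalences, and it is left Quillen on $\CC_\Sigma$ by (\ref{thm:criterion}.3). The factorization is unique because the underlying $\VV$-functor of $\CC\to\CC_\Sigma$ is the identity.
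\end{proof}

\begin{nul} When $\VV$ and $\CC$ are tractable, this is \cite[Theorem 3.18]{Bar07}. The tractability assertion made there is covered by (\ref{thm:main}.1): both the generating cofibrations and the generating trivial cofibrations of the localization can be taken with cofibrant domains.
\end{nul}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser., vol.~189, Cambridge University Press, 1994.

\bibitem{Bar07} C.~Barwick, \emph{On (enriched) left Bousfield localizations of model categories}, arXiv:0708.2067, 2007.

\bibitem{Bar10} C.~Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. \textbf{12} (2010), no.~2, 245--320.

\bibitem{Beke} T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 447--475.

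\bibitem{Cis} D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque \textbf{308} (2006).

\bibitem{GP} D.~Grady and D.~Pavlov, \emph{Higher categories of bordisms with geometric structures}, arXiv:2605.03453.

\bibitem{GMSV} L.~Guetta, L.~Moser, M.~Sarazola, and P.~Verdugo, \emph{Fibrantly-transferred model structures}, arXiv:2301.07801.

\bibitem{GR} J.~J.~Guti\'errez and C.~Roitzheim, \emph{Bousfield localisations along Quillen bifunctors}, arXiv:1411.0500.

\bibitem{Henry} S.~Henry, \emph{Combinatorial and accessible weak model categories}, arXiv:2005.02360.

\bibitem{Hir} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr., vol.~99, American Mathematical Society, 2003.

\bibitem{Hov} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, American Mathematical Society, 1999.

\bibitem{Simp} C.~Simpson, \emph{Homotopy theory of higher categories}, arXiv:1001.4071.

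\bibitem{Stan} A.~E.~Stanculescu, \emph{Constructing model categories with prescribed fibrant objects}, arXiv:1208.6005.

\end{thebibliography}

\end{document}
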